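\documentclass[10pt,aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\result}[2]{\par\smallskip\noindent\textbf{(#1)} \textit{#2}\par\medskip}

\begin{document}
\title{Exact transition line and glass phases of the Sherrington--Kirkpatrick model with triplet interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perturbative replica calculation has suggested that three-spin couplings raise the critical temperature of the Sherrington--Kirkpatrick (SK) model and make its transition first order. We decide this question rigorously for every triplet strength $\lambda=\sigma_\Delta^2/2\sigma_J^2$. For couplings of zero or small mean, the transition is continuous and stays at the SK temperature exactly when $\lambda\le1$. For $\lambda>1$ it moves upward and the overlap jumps. We also determine the glass phase along the whole transition line. Replica symmetry breaking is full for $\lambda<\sqrt{2/3}$ and one-step for $\lambda\ge\sqrt{2/3}$. The two regions are separated by a third phase, in which a continuum of overlaps is followed by a gap, and we compute the slopes of its boundaries. A continuum followed by a gap occurs at every temperature below the SK one. For $\lambda$ slightly below $\sqrt{2/3}$, cooling reduces infinitely many levels of symmetry breaking to one.
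\end{abstract}
\maketitle

The mean-field theory of spin glasses began in 1975, when Sherrington and Kirkpatrick~\cite{SK} placed the model of Edwards and Anderson~\cite{EA} on the complete graph. Parisi solved it by replica symmetry breaking (RSB)~\cite{Parisi}. His formula was proved by Guerra and Talagrand~\cite{GT}, and by Panchenko for all mixtures of $p$-spin interactions~\cite{Panchenko}. The formula is a minimization over probability measures, and identifying the minimizer has taken much longer. For the SK model, Zhou proved full RSB near the critical point~\cite{ZhouSK} and Lopatto proved it at all lower temperatures~\cite{Lopatto}. For pure $p$-spin models, Chen characterized the critical temperature~\cite{ChenTensor} and Zhou~\cite{ZhouP} established the two transitions predicted by Gardner~\cite{Gardner}. Aronow and Lopatto obtained any finite number of RSB steps from mixtures with widely separated degrees~\cite{AL}. These works do not cover the simplest mixture, in which pairs compete with triplets.

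Bagherikalhor, Askari and Jafari~\cite{BAJ} studied this mixture by treating the triplets as a perturbation in a replica symmetric ansatz. They reported a higher critical temperature and a transition that sharpens toward first order. Talebi later wrote down the replica symmetric and one-step equations for general mixtures~\cite{Talebi}. In Potts and $M$-$p$ glasses, Landau expansions predict a passage from full RSB to continuous and then discontinuous one-step RSB~\cite{GKS,Calta,YM}. Such expansions cannot exclude an earlier transition at large overlap, and local stability criteria do fail for some mixtures~\cite{MS}. Phases with both a continuum and a gap are known in spherical mixtures~\cite{CL,AZ}, for example the $2+p$ model with $p\ge4$. Here we obtain the transition line of the Ising model with pairs and triplets, and all the phases adjacent to it, with no ansatz and no restriction on the triplet strength.

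The order parameter is the minimizer in Parisi's formula, called the Parisi measure. It is the overlap distribution of replica theory, and phases are named after its support. One point means replica symmetry (RS), two points mean one-step breaking (1RSB), and an interval means full breaking (FRSB). We write F-1RSB for an interval starting at zero together with one isolated point above it. The largest point of the support is $q_{EA}$, and we call the glass transition continuous if $q_{EA}$ tends to zero there.

The Hamiltonian for $N$ spins $S_i=\pm1$ is
\begin{equation}
H=-\sum_{i<j}J_{ij}S_iS_j-\sum_{i<j<k}\Delta_{ijk}S_iS_jS_k-h\sum_iS_i .
\end{equation}
The couplings are independent Gaussians. The $J_{ij}$ have mean $\mu_J/N$ and variance $\sigma_J^2/N$, and the $\Delta_{ijk}$ have mean $\mu_\Delta/N^2$ and variance $\sigma_\Delta^2/N^2$. We use units with $\sigma_J=1$ and write $T=1/\beta$. At two configurations with overlap $q$, the covariance of $\beta H$ is $N\xi(q)+O(1)$, where
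\begin{equation}
\xi(q)=\beta^2\Big(\frac{q^2}{2}+\frac{\lambda q^3}{3}\Big),\qquad \lambda=\frac{\sigma_\Delta^2}{2\sigma_J^2}.
\end{equation}
We label overlaps by $t=\xi'(q)\in[0,\bar t\,]$, with $\bar t=\xi'(1)$. The inverse function $q=Q(t)$ is defined for all $t\ge0$ and satisfies
\begin{equation}\label{Q}
Q'(t)^{-2}=\beta^4+4\beta^2\lambda t .
\end{equation}
The linearity of the right side is the property of triplets on which our analysis of the glass phase rests.

Take first $\mu_J=\mu_\Delta=0$ and put $\eta=\beta h$. For a probability measure $\nu$ on $[0,\bar t\,]$ let $x(t)=\nu([0,t])$, and define $\Phi$ and the local field $X_t$ by
\begin{equation}\label{pde}
\begin{gathered}
\partial_t\Phi+\tfrac12\partial_y^2\Phi+\tfrac12x(t)(\partial_y\Phi)^2=0,\qquad \Phi(\bar t,y)=\log\cosh y,\\
dX_t=x(t)\,u(t,X_t)\,dt+dB_t,\qquad X_0=\eta .
\end{gathered}
\end{equation}
Here $B$ is a Brownian motion, $u=\partial_y\Phi$, and we write $u_k=\partial_y^ku$. Inside an expectation these functions are evaluated at $(t,X_t)$. From the top of the support onward we have $x=1$ and $u=\tanh y$, and we keep these values for $t>\bar t$. Set
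\begin{equation}
\Gamma(t)=\E u^2,\qquad D=\Gamma-Q,\qquad G(t)=\int_0^tD(s)\,ds .
\end{equation}
We use three standard facts.

(i) Almost surely $N^{-1}\log Z$ converges to
\begin{equation}\label{parisi}
P(\eta)=\min_\nu\Big\{\log2+\Phi(0,\eta)-\frac12\int_0^{\bar t}Q(t)x(t)\,dt\Big\},
\end{equation}
and the minimizer is unique~\cite{Panchenko,ACunique}. The function $P$ is differentiable in $\beta$ and in $\eta$, since it is convex and is a minimum of differentiable functions~\cite{PanDiff}.

(ii) The function $u$ is odd in $y$, and $0<u_1\le1-u^2$. Each $u_k$ is bounded and Lipschitz, uniformly in $\nu$ for bounded $\bar t$. Along $X$,
\begin{equation}\label{ito}
\begin{aligned}
du&=u_1\,dB, & du_1&=-xu_1^2\,dt+u_2\,dB,\\
du_2&=-3xu_1u_2\,dt+u_3\,dB,\qquad & du_3&=-x(4u_1u_3+3u_2^2)\,dt+u_4\,dB,
\end{aligned}
\end{equation}
and similarly for higher $k$. Expectations of polynomials in the $u_k$ are therefore uniformly Lipschitz in $t$. These expectations, and the $u_k$ themselves, converge uniformly when $\nu$ converges weakly~\cite{ACprop,ACunique,JT}. By uniqueness and compactness, the Parisi measure is weakly continuous in $(\beta,\lambda)$.

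(iii) A measure $\nu$ is the Parisi measure if and only if every point of its support maximizes $G$. At these points $D=0$ and $D'\le0$. For $\eta=0$ the support contains $0$~\cite{ACprop,JT,ChenVar}.

\medskip
We begin with two properties of $u$ that hold for every $\nu$. As in Ref.~\cite{Lopatto}, we obtain such shape information from the maximum principle. Suppose first that $\nu$ has finite support. On a step where $x$ is constant, write $u=F(\phi)$ with $F=\tanh$ or $F=\sin$. Put $A=F''/2F'$, $p=\partial_y\phi>0$ and $w=\partial_yp$. In the reversed time $s=\bar t-t$, Eq.~\eqref{pde} gives $\phi_s=\frac12\phi_{yy}+Ap^2+xup$, and hence
\begin{equation}\label{pw}
\begin{aligned}
p_s&=\tfrac12p_{yy}+(2Ap+xu)p_y+A'p^3+xF'p^2,\\
w_s&=\tfrac12w_{yy}+(2Ap+xu)w_y+(5A'p^2+2Aw+3xu_1)w+\big[A''p^4+xF''p^3\big].
\end{aligned}
\end{equation}
For both choices of $F$, the functions $p$, $w$, $Ap$, $A'p^2$ and $Aw$ are bounded provided $|u_2|\le Cu_1$, because $u_1\le1-u^2$. This proviso holds at $s=0$. The Cole--Hopf solution of one step replaces $u_1$ by $\langle u_1\rangle+x\operatorname{Var}u$ and $u_2$ by $\langle u_2\rangle+3x\operatorname{Cov}(u,u_1)+x^2\langle(u-\langle u\rangle)^3\rangle$, where the averages are over a tilted Gaussian. So one step increases $C$ by at most $6$. The maximum principle therefore applies to $p$ on the line, and to the odd function $w$ on $y\ge0$.

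For $F=\sin$ we have $A=-\frac12\tan\phi$, so the bracket in Eq.~\eqref{pw} is nonpositive on $y\ge0$. Initially $p=\sech y$, so $w\le0$ on $y\ge0$ at all times. For $F=\tanh$, the last two terms in the equation for $p$ add up to $(1-u^2)p^2(x-p)$. Initially $p=1$, and $x$ does not increase with $s$, so $p\ge x$ at all times. The bracket equals $2u(1-u^2)p^3(p-x)\ge0$, and thus $w\ge0$ on $y\ge0$. In both cases $u_3=w_y+F'''(0)u_1^3$ at $y=0$. Passing to general $\nu$ by (ii), we obtain
\begin{equation}\label{shape}
\frac{u_1^2}{1-u^2}\ \text{ is nonincreasing in }|y|,\qquad\qquad 1\le-\frac{u_3(t,0)}{u_1(t,0)^3}\le2 .
\end{equation}

The first property bounds the growth of $\Gamma$. Let $Y=1-u^2$, $v=\E Y^2$ and $g=\Gamma'=\E u_1^2$, so that $g\le v$. Both $Y$ and $u_1^2/Y$ are nonincreasing in $|y|$. Chebyshev's association inequality, for the law of $X_t$ weighted by $Y$, gives $(1-\Gamma)\,\E[Yu_1^2]\ge vg$. By It\^o's formula,
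\begin{equation}
v'=4g-6\,\E[Yu_1^2]\le g\Big(4-\frac{6v}{1-\Gamma}\Big).
\end{equation}
On the other hand, direct substitution shows that $V=1/(1+2\Gamma)$ obeys
\begin{equation}
V'=g\Big(4-\frac{6V}{1-\Gamma}+\frac{2\Gamma+16\Gamma^3}{(1-\Gamma)(1+2\Gamma)^2}\Big).
\end{equation}
Hence $(v-V)/(1-\Gamma)^6$ is strictly decreasing. At $t=0$ we have $v=(1-\Gamma)^2\le V$. It follows that $g<V$ for $t>0$, that is,
\begin{equation}\label{key}
(\Gamma+\Gamma^2)'<1\qquad\text{for all } t>0,\text{ all }\nu\text{ and all }\eta .
\end{equation}
If $\xi''(q)\le1+2q$ on $[0,1]$, then $(Q+Q^2)'\ge1$ on $(0,\bar t\,]$. So $\Gamma+\Gamma^2-Q-Q^2$ is strictly decreasing, $D$ has at most one zero, and by (iii) the Parisi measure is a single atom. Nothing else about $\xi$ was used.

We now restore the means; compare Ref.~\cite{ChenFerro}. Together with the field they contribute $N\beta W(M)+O(1)$ to $-\beta H$, where $M$ is the magnetization per spin and $W(M)=\mu_JM^2/2+\mu_\Delta M^3/6+hM$. Since $P$ is differentiable, the G\"artner--Ellis theorem applies almost surely to $M$ under the Gibbs measure with zero means and zero field. Varadhan's lemma then gives the free energy $f$ per spin,
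\begin{equation}\label{ldp}
-\beta f=P(0)+\max_{|M|\le1}\{\beta W(M)-I(M)\},\qquad I(M)=\sup_\eta\{\eta M-P(\eta)+P(0)\},
\end{equation}
and $M$ concentrates on the maximizers. Evaluating Eq.~\eqref{parisi} on single atoms gives our first result.

\result{A}{Every Ising mixture with $\xi''(q)\le1+2q$ on $[0,1]$ is replica symmetric in every field. In particular, if $\beta\le1$ and $\beta^2(1+2\lambda)\le3$, then for all $\mu_J$, $\mu_\Delta$ and $h$,}
\begin{equation}\label{RS}
\begin{split}
-\beta f=\max_{|M|\le1}\ \inf_{\eta\in\mathbb R,\ 0\le q\le1}\Big\{&\beta W(M)-\eta M+\beta^2(1-q)^2\Big(\frac14+\frac{\lambda(1+2q)}{6}\Big)\\
&+\int\mathcal Dz\,\log2\cosh\big(\eta+\beta z\sqrt{q+\lambda q^2}\big)\Big\}.
\end{split}
\end{equation}
Here $\mathcal Dz$ is the standard Gaussian measure. Equation~\eqref{RS} is the exact counterpart of the perturbative free energy of Ref.~\cite{BAJ}.

From now on $h=0$. Let $c=u_1(0,0)$ for the zero-field Parisi measure. Then $c\le1$ by (ii), and $c\le T$ because $D'(0)=c^2-T^2\le0$. By Eq.~\eqref{shape}, $u_1(0,y)\le c$. Using this measure as a trial measure in Eq.~\eqref{parisi} gives $P(\eta)-P(0)\le c\eta^2/2$, so $I(M)\ge\max(1,\beta)M^2/2$. A nonzero maximizer in Eq.~\eqref{ldp} has $\beta W\ge I$, and must therefore satisfy
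\begin{equation}\label{jump}
\mu_J+\tfrac13|\mu_\Delta M|\ge\max(T,1).
\end{equation}
In the other direction, let $\lambda\le1$ and $T=\mu_J>1$. The model with zero means is RS in every field $\eta$, with some overlap $q$. Integrating Eq.~\eqref{key} up to $t=\xi'(q)$ gives $(1-\beta^2)(q+q^2)\le2\eta^2$. Hence $P'(\eta)=\int\mathcal Dz\tanh(\eta+z\sqrt{\xi'(q)})=\eta+O(\eta^3)$, and $\beta W-I=\beta\mu_\Delta M^3/6+O(M^4)$. If $\mu_\Delta\ne0$, the maximum in Eq.~\eqref{ldp} is positive. By continuity it remains positive at slightly higher temperatures. Together with Eq.~\eqref{jump}, this proves the following.

\result{B}{If $\mu_J+|\mu_\Delta|/3<1$, then at every temperature $M=0$ and the free energy is that of the model with zero means. If $\mu_J>1$, $\lambda\le1$ and $\mu_\Delta\ne0$, magnetization first appears at a temperature $T_F$ with $\mu_J<T_F\le\mu_J+|\mu_\Delta|/3$, and it jumps there by at least $3(T_F-\mu_J)/|\mu_\Delta|$.}

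To study the glass transition we take zero means and $\eta=0$. Gaps in the support were excluded in Refs.~\cite{ZhouSK,Lopatto,ZhouP} by studying derivatives of $\Gamma$. In our model gaps do occur, and we use the same derivatives to locate them. Equation~\eqref{ito} gives $dg=g_1dt$ and $dg_1=g_2\,dt-2\,\E u_1^3\,dx$, with
\begin{equation}\label{g12}
g_1=\E[u_2^2-2xu_1^3],\qquad g_2=\E[u_3^2-12xu_1u_2^2+6x^2u_1^4].
\end{equation}
In view of Eq.~\eqref{Q} we introduce
\begin{equation}
R=g^{-2}-\beta^4-4\beta^2\lambda t,\qquad K=\frac{3g_1^2-gg_2}{g^3}.
\end{equation}
Then $D'=-\rho R$, where $\rho=g^2Q'^2/(g+Q')$ is positive and Lipschitz. The right derivative $R'$ satisfies
\begin{equation}\label{R2}
dR'=\frac{2K}{g}\,dt+\frac{4\,\E u_1^3}{g^3}\,dx,\qquad R(0)=c^{-4}-\beta^4,\qquad R'(0)=\frac{4x(0)}{c^3}-4\beta^2\lambda .
\end{equation}
Let $a<b$ be any two points in the support of the Parisi measure. By (iii), $D(a)=D(b)=0=\int_a^bD$ and $R(a),R(b)\ge0$. Thus
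\begin{equation}\label{orth}
\int_a^b\rho R\,dt=\int_a^bt\rho R\,dt=0,\qquad\text{and $R$ has at least two zeros in $(a,b)$.}
\end{equation}
The last claim follows from Rolle's theorem, since $D$ has a third zero between $a$ and $b$. We call $(a,b)$ a gap if it contains no point of the support. Two rules follow.

\emph{Rule 1. An interval on which $K>0$ contains at most two points of the support.} Indeed $R$ is strictly convex there, while three points would give it four zeros.

\emph{Rule 2. $K$ cannot be negative throughout a gap.} Otherwise $R$ would be strictly concave on the gap and nonnegative at its ends, so it would have no zero inside.

\medskip
We apply this first to the paramagnetic measure $\nu=\delta_0$. Now $x=1$, $u=\tanh y$, and $X_t$ has density proportional to $e^{-y^2/2t}\cosh y$. So $\Gamma$ equals
\begin{equation}
\psi(t)=\int\mathcal Dz\,\tanh^2(t+z\sqrt t)=t-t^2+\tfrac53t^3+O(t^4).
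\end{equation}
Let $\langle\cdot\rangle$ be the average with weight $e^{-y^2/2t}\sech^3y$, and put $\alpha_k=\langle u^k\rangle$. Equation~\eqref{g12} becomes $g_1/g=6\alpha_2-2$ and $g_2/g=10-84\alpha_2+90\alpha_4$. Integration by parts gives $\langle yu\rangle=t(1-4\alpha_2)$ and $\langle yu^3\rangle=t(3\alpha_2-6\alpha_4)$. Since $yu$ and $u^2$ both increase with $|y|$, we have $\langle yu^3\rangle\ge\alpha_2\langle yu\rangle$, which reads $3\alpha_4\le\alpha_2+2\alpha_2^2$. Therefore, for all $t$,
\begin{equation}\label{Kpara}
gK=2+12\alpha_2+108\alpha_2^2-90\alpha_4\ \ge\ 2-18\alpha_2+48\alpha_2^2\ \ge\ \tfrac5{16}.
\end{equation}

By (iii), the system is paramagnetic exactly when $G_0(t)=\int_0^t(\psi-Q)\le0$ for all $t\ge0$. Values $t>\bar t$ add no condition, because there $Q>1>\psi$. For $t>0$, $G_0(t)$ is continuous and strictly increasing in $\beta$, so the paramagnet occupies a range $T\ge T_c(\lambda)$. Near the origin,
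\begin{equation}\label{Dexp}
\psi-Q=d_1t+d_2t^2+d_3t^3+O(t^4),\qquad d_1=1-T^2,\quad d_2=\lambda T^4-1,\quad d_3=\tfrac53-2\lambda^2T^6 .
\end{equation}
This shows that $T_c\ge1$ always, and that $T_c>1$ if $\lambda>1$. Result (A) gives $T_c=1$ for $\lambda\le1$, and $T_c^2\le(1+2\lambda)/3$ for $\lambda>1$. In particular, neither constant in the condition $\xi''\le1+2q$ can be increased.

Let $(T,\lambda)$ approach a point $(T_c(\lambda_0),\lambda_0)$ from the glass side. By (ii), $\nu\to\delta_0$, and $\Gamma\to\psi$ and $g\to\psi'$ uniformly. If $\lambda_0\le1$, Eq.~\eqref{key} shows that the limit of $D$ is negative for all $t>0$. The zeros of $D$ therefore tend to $0$, and so does $q_{EA}$.

If $\lambda_0>1$, the limit of $R(0)$ is $1-T_c^{-4}>0$. Then $R>0$ on a fixed interval $[0,\delta]$, and by Eq.~\eqref{orth} the support misses $(0,\delta]$. Hence $x(0)\to1$, so $K$ converges uniformly to the positive function in Eq.~\eqref{Kpara}. By Rule 1 the support is $\{0,b\}$. Every limit point $t_c\ge\delta$ of $b$ solves
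\begin{equation}\label{crit}
\psi(t)=Q(t),\qquad \int_0^t(\psi-Q)\,ds=0,\qquad t>0 .
\end{equation}
Conversely, let $(T,t)$ be any solution of Eq.~\eqref{crit}. The function $R$ of the measure $\delta_0$ is strictly convex and has two zeros in $(0,t)$, so its signs are $+,-,+$. Then $\psi-Q$ has signs $-,+,-$, and $G_0<0$ except at $0$ and $t$. Lowering $T$ makes $G_0(t)$ positive. So $T=T_c$, and $t$ is unique.

As $\lambda\downarrow1$, the bounds above give $T_c\to1$. Also $t_c\to0$, because Eq.~\eqref{crit} has no solution at $T=\lambda=1$. Inserting Eq.~\eqref{Dexp} into Eq.~\eqref{crit}, with $d_3\to-\frac13$, yields $d_2\sim t_c/2$ and $d_1\sim-t_c^2/6$. We have now found the whole transition line.

\result{C}{For $\lambda\le1$, $T_c=1$ and the transition is continuous. For $\lambda>1$, Eq.~\eqref{crit} has exactly one solution $(T_c,t_c)$, and $T_c>1$. The phase just below $T_c$ is then 1RSB, and $q_{EA}$ jumps from $0$ to $q_c=Q(t_c)$. As $\lambda\downarrow1$, $T_c-1\sim(\lambda-1)^2/3$ and $q_c\sim2(\lambda-1)$.}

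The jump carries no latent heat, because $P$ is differentiable in $\beta$.

We next examine small overlaps at an arbitrary temperature. Let $(\beta,\lambda)$ range over a compact set. All constants below are uniform on this set, and $c$ is bounded away from zero by (ii). At $(t,y)=(0,0)$ we have $u_1=c$, $u_2=u_4=0$ and $u_3=-rc^3$, where $1\le r\le2$ by Eq.~\eqref{shape}. Up to errors $O(t)$, and with $x=x(t)$, Eqs.~\eqref{ito} and \eqref{g12} give
\begin{equation}
\begin{gathered}
g=c^2,\qquad g_1=-2xc^3,\qquad g_2=r^2c^6+6x^2c^4,\\
(\E u_3^2)'=-8xr^2c^7,\qquad (\E u_1u_2^2)'=r^2c^7,\qquad (\E u_1^4)'=-4xc^5 .
\end{gathered}
\end{equation}
Differentiating the three moments in $g_2$ thus produces $g_3=-20xr^2c^7-24x^3c^5+O(t)$. Likewise, $K$ is a quadratic polynomial in $x$ with Lipschitz coefficients, and differentiating these coefficients produces $(5g_1g_2-gg_3)/g^3-3g_1K/g$. The leading terms in $x^3$ cancel in this expression, and we are left with
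\begin{equation}\label{dK}
K=6x^2-r^2c^2+O(t),\qquad dK=\big[4xr^2c^3+O(t)\big]dt+6\,d(x^2)+O(t)\,dx .
\end{equation}
Choose $\tau>0$ small, uniformly on the compact set. If $K(t_1)\ge0$ for some $t_1\le\tau$, the first relation forces $x(t_1)\ge c/3$. Beyond $t_1$ we then have $d(x^2)\ge\frac23c\,dx$, and the second relation shows that $K$ is strictly increasing on $[t_1,\tau]$. Hence there is $t_*\in[0,\tau]$ with
\begin{equation}\label{cross}
K<0\ \text{ on }[0,t_*),\qquad K>0\ \text{ on }(t_*,\tau].
\end{equation}

Let $a$ be the largest point of the support in $[0,t_*]$. By Rule 2 the support contains $[0,a]$. By Rule 1 it has at most two points in $(t_*,\tau]$. Suppose that it has two, $b<b'$. Then $R$ vanishes twice in $(b,b')$, so by strict convexity $R>0$ on $[t_*,b]$. On $[a,t_*]$ the function $R$ is concave, and $R(a)\ge0$. So $R>0$ on all of $(a,b)$, which contradicts Eq.~\eqref{orth}. Therefore
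\begin{equation}\label{local}
\supp\nu\cap[0,\tau]=[0,a]\quad\text{or}\quad[0,a]\cup\{b\},\qquad 0\le a\le t_* .
\end{equation}
If $a>0$, then $D$ and $R$ vanish on $[0,a]$, and Eq.~\eqref{R2} gives $c=T$ and $x(0)=\lambda T$. In that case $t_*>0$, so $K(0)=T^2(6\lambda^2-r^2)$ is negative. Since $r\le2$, this is possible only if $\lambda$ is smaller than
\begin{equation}
\lambda_*=\sqrt{2/3}.
\end{equation}

\result{D}{At every temperature, either $0$ is an isolated point of the support, or the support starts with an interval and $\nu(\{0\})=\lambda T$. For $\lambda\ge\lambda_*$ the first alternative always holds.}

Near the continuous part of the transition line, Eq.~\eqref{local} describes the entire measure. Let $(T,\lambda)\to(1,\lambda_0)$ within the glass phase, with $\lambda_0\le1$. We saw that the support shrinks to $0$. So it equals $[0,a]\cup\{b\}$ with $0\le a\le b$ and $0<b\to0$. The cases $a=0$, $0<a<b$ and $a=b$ are 1RSB, F-1RSB and FRSB.

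Put $L=b-a$ and $\omega=\sup_{[0,b)}|K|$, which is bounded. On $[0,a)$ we have $R=0$. On the gap, $R''=O(\omega)$ and $R$ has two zeros, so $R'=O(L\omega)$ and $R=O(L^2\omega)$. Inserting these bounds into the three relations of Eq.~\eqref{R2} gives
\begin{equation}\label{cx}
c=T+O(b^2\omega),\qquad x(t)=\lambda T+O(b\omega)\quad\text{for }0\le t<b .
\end{equation}
Since $u(b,y)=\tanh y$, we have $(u_1,u_3,u_5)=(1,-2,16)+O(b)$ at $y=0$ for $t\le b$. At these points Eq.~\eqref{pde} gives
\begin{equation}
\partial_tu_1=-\tfrac12u_3-xu_1^2=1-x+O(b),\qquad \partial_tu_3=-\tfrac12u_5-4xu_1u_3=-8(1-x)+O(b).
\end{equation}
Integrating over $[0,b]$ yields $1-c=(1-\lambda T)b+O(b^2)$ and $rc^3=2-8(1-c)+O(b^2)$. Consequently
\begin{equation}\label{br}
1-T=(1-\lambda T)\,b+O(b^2),\qquad r=2T+O(b^2).
\end{equation}
By Eq.~\eqref{dK}, $K\to6\lambda_0^2-4$ uniformly on $[0,b)$. If $\lambda_0<\lambda_*$, Rule 2 excludes the gap, and Eq.~\eqref{R2} gives the density $x'=-Kg^2/(2\E u_1^3)$ on $(0,b)$. If $\lambda\ge\lambda_*$, result (D) gives $a=0$.

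\result{E}{Just below $T_c$, the phase is FRSB for $\lambda<\lambda_*$ and 1RSB for $\lambda\ge\lambda_*$. For $\lambda<1$ and $T\uparrow1$, we have $q_{EA}\sim(1-T)/(1-\lambda)$, and the weights at $0$ and $q_{EA}$ tend to $\lambda$ and $1-\lambda$. In the FRSB case the density between these points tends to $2-3\lambda^2$.}

It remains to see how these two phases meet. Take $\lambda_0=\lambda_*$, so that $\omega\to0$. Equations~\eqref{dK}, \eqref{cx} and \eqref{br} give, uniformly on $[0,b)$,
\begin{equation}
K(t)=6T^2(\lambda^2-\lambda_*^2T^2)+16\lambda_*t+o(b),\qquad b\sim\frac{1-T}{1-\lambda_*}.
\end{equation}
Consider a sequence of parameters along which
\begin{equation}\label{theta}
\frac{3(1-\lambda_*)}{4}\,\frac{\lambda_*T-\lambda}{1-T}\ \longrightarrow\ \theta\in[-\infty,\infty].
\end{equation}
If $\theta=+\infty$, then eventually $K<0$ on $[0,b)$, and $a=b$. If $\theta=-\infty$, then eventually $K>0$ there, so $t_*=0$ and $a=0$. For finite $\theta$ we have $K(t)=16\lambda_*(t-\theta b)+o(b)$ and $\omega=O(b)$.

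Suppose that there is a gap, and let $k(t)=(t-a)(b-t)^2/L^2$. Two integrations by parts give $\int_a^bkR''=R(a)+\int_a^bk''R$. Since $k''$ is affine, Eq.~\eqref{orth} gives $\int_a^bk''\rho R=0$. On the gap $k''=O(1/L)$ and $\rho=\rho(a)(1+O(L))$, so $\int_a^bk''R=O(L^3\omega)$. The weight $k$ has total mass $L^2/12$ and center of mass $a+\frac25L$. Using $R''=2K/g$ and $g\to1$, we find
\begin{equation}\label{gapid}
R(a)=\tfrac83\lambda_*L^2\Big[\tfrac35a+\tfrac25b-\theta b+o(b)\Big].
\end{equation}
Now pass to any subsequence along which the phase is fixed. If $a=b$, then $K<0$ on $[0,b)$ by Eqs.~\eqref{cross} and \eqref{local}, so $\theta\ge1$. If $a=0$, then $R(0)\ge0$ and Eq.~\eqref{gapid} give $\theta\le\frac25$. If $0<a<b$, then $R(a)=0$, so $a/b\to(5\theta-2)/3$ and $\frac25\le\theta\le1$. These cases are exhaustive, and their ranges of $\theta$ share only endpoints. This determines the phase.

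\result{F}{Let $(T,\lambda)\to(1,\lambda_*)$ with $T<1$, as in Eq.~\eqref{theta}. The phase is eventually FRSB if $\theta>1$, F-1RSB if $\frac25<\theta<1$, and 1RSB if $\theta<\frac25$. In the F-1RSB phase the continuum occupies a fraction of $[0,q_{EA}]$ that tends to $(5\theta-2)/3$. Up to errors $o(1-T)$ in its boundaries, this phase is the wedge}
\begin{equation}\label{wedge}
\lambda_*-(4+5\lambda_*)(1-T)\ <\ \lambda\ <\ \lambda_*-\frac{8+13\lambda_*}{5}(1-T).
\end{equation}

A continuum followed by a gap also occurs far from the critical point. Fix any $T<1$, so that $\nu\ne\delta_0$ for every $\lambda$. Let $\Lambda$ be the set of $\lambda\ge0$ for which $0$ is isolated in the support. By (D), it contains $[\lambda_*,\infty)$. It does not contain $\lambda=0$, by Lopatto's theorem that the support for the zero-field SK model is an interval $[0,q_{EA}]$ with $q_{EA}>0$ for all $T<1$~\cite{Lopatto}. This is our only use of that theorem. The set $\Lambda$ is also closed. Indeed, by Eq.~\eqref{local}, a measure with $\lambda\in\Lambda$ has at most one support point in $(0,\tau)$, and this property passes to weak limits. So $\lambda_1(T)=\min\Lambda$ exists and lies in $(0,\lambda_*]$.

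For $\lambda<\lambda_1$, result (D) shows that the component of $0$ in the support is an interval $[0,a]$ with $a>0$. We claim that $a\to0$ as $\lambda\uparrow\lambda_1$. Otherwise, by continuity, $D$ would vanish on some interval $[0,\delta]$ at $\lambda=\lambda_1$. After reducing $\delta$, the measure at $\lambda_1$ has no mass in $(0,\delta)$. Equation~\eqref{R2} then gives $K=0$ on $(0,\delta)$, contrary to Eq.~\eqref{cross}. This proves the claim. The top of the support does not tend to $0$, because the measure at $\lambda_1$ is not $\delta_0$. One more application of Eq.~\eqref{local} gives our last result.

\result{G}{For every $T<1$ there is a nonempty open interval of triplet strengths, with upper end $\lambda_1(T)\le\lambda_*$, on which the support consists of a nondegenerate interval starting at $0$, then a gap, and then a nonempty upper part. The initial interval shrinks to a point as $\lambda\uparrow\lambda_1(T)$.}

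\begin{table}[h]
\caption{The glass transition for zero means and zero field, in units with $\sigma_J=1$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Triplet strength & $T_c$ & Onset of $q_{EA}$ & Phase just below $T_c$\\ \hline
$0\le\lambda<\sqrt{2/3}$ & $1$ & continuous & FRSB\\
$\sqrt{2/3}\le\lambda\le1$ & $1$ & continuous & 1RSB\\
$\lambda>1$ & above $1$, Eq.~\eqref{crit} & jump & 1RSB
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} collects the behavior along the transition line. Both boundaries of the wedge~\eqref{wedge} move toward smaller $\lambda$ as the temperature falls. So a system with $\lambda$ slightly below $\lambda_*$ crosses both of them on cooling. It enters the FRSB phase at $T=1$, develops a gap near $1-T=(\lambda_*-\lambda)/(4+5\lambda_*)$, and loses its continuum near $1-T=5(\lambda_*-\lambda)/(8+13\lambda_*)$. The resulting 1RSB phase must end in turn, since for every Ising mixture the number of support points tends to infinity as $T\to0$~\cite{ACZ}.

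The models with pairs alone and with triplets alone freeze in different ways, and we have described how one behavior turns into the other. We have not determined the upper part of the support far below $T_c$. In particular, it remains open whether more than one gap can occur there. The questions that we have answered are I) when triplets shift the transition and make it discontinuous, and II) which glass the system enters.
\begin{itemize}
\item For zero or small means, triplet disorder neither moves the transition nor makes it discontinuous until $\sigma_\Delta^2$ exceeds $2\sigma_J^2$. Beyond this value both effects occur, and Eq.~\eqref{crit} gives them exactly.
\item The shift and the jump proposed in Ref.~\cite{BAJ} do occur for arbitrarily weak triplets when $\mu_J>\sigma_J$ and $\mu_\Delta\ne0$. The transition is then ferromagnetic, and Eq.~\eqref{RS} is its exact free energy.
\item The support has a gap at every temperature of the glass phase if and only if $\sigma_\Delta^2\ge\sqrt{8/3}\,\sigma_J^2$. At this value the phase below $T_c$ changes from FRSB to 1RSB.
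\item Near $T_c$ these two phases are separated by an F-1RSB phase with the boundaries~\eqref{wedge}. A continuum followed by a gap occurs, for suitable triplet strengths, at every $T<\sigma_J$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{SK} D. Sherrington and S. Kirkpatrick, Phys. Rev. Lett. \textbf{35}, 1792 (1975).
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F \textbf{5}, 965 (1975).
\bibitem{Parisi} G. Parisi, Phys. Rev. Lett. \textbf{43}, 1754 (1979).
\bibitem{GT} F. Guerra, Commun. Math. Phys. \textbf{233}, 1 (2003); M. Talagrand, Ann. Math. \textbf{163}, 221 (2006).
\bibitem{Panchenko} D. Panchenko, Ann. Probab. \textbf{42}, 946 (2014).
\bibitem{ZhouSK} Y. Zhou, \textit{Existence of full replica symmetry breaking for the Sherrington--Kirkpatrick model at low temperature}, preprint (2025).
\bibitem{Lopatto} P. Lopatto, \textit{Full replica symmetry breaking in the Sherrington--Kirkpatrick model}, arXiv:2607.11756.
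\bibitem{ChenTensor} W.-K. Chen, Ann. Statist. \textbf{47}, 2734 (2019).
\bibitem{ZhouP} Y. Zhou, \textit{On the Gardner transition in the Ising pure $p$-spin glass}, preprint (2024); part II, arXiv:2608.06523.
\bibitem{Gardner} E. Gardner, Nucl. Phys. B \textbf{257}, 747 (1985).
\bibitem{AL} P. M. Aronow and P. Lopatto, \textit{Replica symmetry breaking at arbitrary depth}, arXiv:2609.05317.
\bibitem{BAJ} M. Bagherikalhor, B. Askari and G. R. Jafari, \textit{Frustration of triplet interaction in spin-glass background}, arXiv:2304.13692; see also Phys. Rev. E \textbf{109}, 064105 (2024).
\bibitem{Talebi} A. Talebi, \textit{Equations of state and stability condition of mixed $p$-spin glass model}, arXiv:2506.10579.
\bibitem{GKS} D. J. Gross, I. Kanter and H. Sompolinsky, Phys. Rev. Lett. \textbf{55}, 304 (1985).
\bibitem{Calta} F. Caltagirone, U. Ferrari, L. Leuzzi, G. Parisi and T. Rizzo, arXiv:1010.5000.
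\bibitem{YM} J. Yeo and M. A. Moore, \textit{Replica symmetry broken states of some glass models}, arXiv:2308.14229.
\bibitem{MS} J.-C. Mourrat and A. Schertzer, \textit{On the local nature of the de Almeida--Thouless line for mixed $p$-spin glasses}, arXiv:2602.04383.
\bibitem{CL} A. Crisanti and L. Leuzzi, Phys. Rev. Lett. \textbf{93}, 217203 (2004).
\bibitem{AZ} A. Auffinger and Y. Zhou, \textit{The spherical $p+s$ spin glass at zero temperature} (2025).
\bibitem{ACunique} A. Auffinger and W.-K. Chen, Commun. Math. Phys. \textbf{335}, 1429 (2015).
\bibitem{PanDiff} D. Panchenko, Electron. Commun. Probab. \textbf{13}, 241 (2008).
\bibitem{ACprop} A. Auffinger and W.-K. Chen, Probab. Theory Relat. Fields \textbf{161}, 817 (2015).
\bibitem{JT} A. Jagannath and I. Tobasco, Proc. Amer. Math. Soc. \textbf{144}, 3135 (2016); Probab. Theory Relat. Fields \textbf{167}, 615 (2017).
\bibitem{ChenVar} W.-K. Chen, Ann. Probab. \textbf{45}, 3929 (2017).
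\bibitem{ChenFerro} W.-K. Chen, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{50}, 63 (2014).
\bibitem{ACZ} A. Auffinger, W.-K. Chen and Q. Zeng, Commun. Pure Appl. Math. \textbf{73}, 921 (2020).
\end{thebibliography}
\end{document}
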